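\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Entire nodal solutions to the critical Lane-Emden system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the system
$$-\Delta u=|v|^{q-2}v,\qquad -\Delta v=|u|^{p-2}u\qquad\text{in }\R^N$$
has a nonradial sign-changing solution of finite energy for every $N\ge3$ and every $(p,q)$ with $\frac1p+\frac1q=\frac{N-2}{N}$. If $N\ge4$ it has infinitely many, with unbounded energy. For $N\ge4$ the solutions are symmetric minimizers. For $N=3$ we use a topological argument of Bahri-Coron type, with bubbles of opposite signs placed along two linked curves.
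\end{abstract}

\section{Introduction}

We study the Lane-Emden system
\begin{equation}\label{system}
\begin{cases}
-\Delta u=|v|^{q-2}v,\\
-\Delta v=|u|^{p-2}u,\\
u\in D^{2,q'}(\R^N),\quad v\in D^{2,p'}(\R^N),
\end{cases}
\end{equation}
for $N\ge3$ and exponents $p,q>1$ on the critical hyperbola
\begin{equation}\label{hyperbola}
\frac1p+\frac1q=\frac{N-2}{N}.
\end{equation}
Here $t':=\frac t{t-1}$, $|\cdot|_t$ is the norm of $L^t=L^t(\R^N)$, and $D^{2,t}(\R^N)$ is the completion of $\mathcal C_c^\infty(\R^N)$ for the norm $|\Delta\,\cdot|_t$. We call $\int|u|^p$ the \emph{energy} of a solution. Euclidean isometries, the change of sign, and the dilations $(u,v)\mapsto(\lambda^{N/p}u(\lambda\,\cdot),\lambda^{N/q}v(\lambda\,\cdot))$ preserve both the system and the energy.

The positive solutions are well understood. One exists \cite{l}, all of them are radial about some point \cite{clo,ha}, and they differ only by translations and dilations \cite{wa,hv}.

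A solution is \emph{sign-changing} if both of its components change sign. Clapp and Salda\~na \cite{cs} found $\lfloor N/4\rfloor$ such solutions. They asked whether there is one in dimension three, and whether there are infinitely many in every dimension. We answer the first question, and the second one for $N\ge4$, on the whole hyperbola.

\begin{theorem}\label{main}
Let $(p,q)$ satisfy \eqref{hyperbola}.
\begin{itemize}
\item[\rm(a)] For every $N\ge3$, the system \eqref{system} has a nonradial sign-changing solution.
\item[\rm(b)] If $N\ge4$, then for every $m\in\N$ it has a nonradial sign-changing solution $(u_m,v_m)$ with
$$C^{-1}m^2\le\int_{\R^N}|u_m|^p\le Cm^2,$$
where $C$ depends only on $N$ and $p$. In particular, there are infinitely many sign-changing solutions modulo isometries, dilations and sign.
\end{itemize}
\end{theorem}

The system is conformally invariant when $p=q$ and when one exponent equals $2$. In these cases infinitely many sign-changing solutions were obtained by Ding \cite{d} and by Bartsch, Schneider and Weth \cite{bsw}, respectively. For $p=q$ there is also the gluing construction of del Pino, Musso, Pacard and Pistoia \cite{dmpp}.

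For other exponents, the strongest result we know of is due to Guo, Kim, Pistoia and Yan \cite{gkpy}, who adapted that construction to the system. Their theorem gives infinitely many sign-changing solutions if $N\ge6$ and $\min\{p,q\}>\frac{2(N-1)}{N-2}$. They also outline the changes needed for $2<\min\{p,q\}<\frac{2(N-1)}{N-2}$ and for part of the hyperbola when $N=5$, and they remark that for $N=3,4$ the construction works near the point $p=q$. Theorem \ref{main}(b) has no such restrictions, and it includes the range $\min\{p,q\}<2$.

To prove (b) we minimize among functions that are equivariant under a group of linear isometries, as in \cite{c,cs}. We use an infinite family of groups, as Clapp and Vicente-Ben\'itez \cite{cv} did for the critical $p$-Laplace equation, and we determine the growth of the minimal energies.

The main difficulty lies in dimension three, where no group has the properties required in \cite{cs}. There we argue by contradiction, with functions that are odd under the half-turn $R$ about an axis. If no solution changes sign, compactness can only be lost through pairs of opposite bubbles away from the axis. We choose a curve that winds around the axis and does not meet its image under $R$, and we put $\ell$ positive bubbles on the curve and $\ell$ negative ones on its image. An induction shows that this family is not contractible in a suitable sublevel set. But for large $\ell$ the attraction between bubbles of equal sign allows us to contract it.

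This scheme is the one that Bahri and Coron \cite{bc} devised for positive solutions in domains with nontrivial topology. Here the topology comes from the symmetry. Linked circles of opposite bubbles appear, for $p=q$, in \cite{cpw}, where conformal symmetries are available. For the system the bubbles are not explicit, and the nature of their interaction depends on the exponents. We avoid expanding it: we add bubbles as in an $\ell^{p'}$-norm, we derive the attraction from their total mass, and we locate them through moments.

Our argument gives only one solution when $N=3$. Whether there are infinitely many in that dimension, for all exponents, is not settled here; see Remark \ref{limit}.

\medskip

Section \ref{s:dual} contains the variational setting and Section \ref{s:ps} the compactness tools. We treat $N\ge4$ in Section \ref{s:four} and $N=3$ in Section \ref{s:three}. Two appendices contain the estimates for the test functions and a lemma on radial solutions.

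\section{Reduction by duality}\label{s:dual}

We use the dual method; see the survey \cite{bst}. Set $r:=p'$, so that \eqref{hyperbola} reads
$$\frac1r-\frac1q=\frac2N.$$
Let $Kf$ be the Newtonian potential of $f$. By the Hardy-Littlewood-Sobolev inequality, $K:L^r\to L^q$ and $K:L^{q'}\to L^p$ are bounded, and they are adjoint to each other. They invert $-\Delta:D^{2,r}\to L^r$ and $-\Delta:D^{2,q'}\to L^{q'}$. By Rellich's theorem, they map weakly convergent sequences to sequences that converge in $L^1_{\rm loc}$.

For $f\in L^r$, with $f\ne0$ in the second formula, define
$$F(f):=|f|^{r-2}f-K\big(|Kf|^{q-2}Kf\big)\in L^p,\qquad E(f):=\left(\frac{|f|_r}{|Kf|_q}\right)^{N/2}.$$
The functional $E$ is of class $\mathcal C^1$, homogeneous of degree zero, and bounded below by a positive constant. Its slope
$$\sigma(f):=|f|_r\,|E'(f)|_p$$
is also homogeneous of degree zero. We call $f\neq0$ \emph{normalized} if $|f|_r^r=|Kf|_q^q$. As $q>r$, each $f\ne0$ has exactly one normalized positive multiple. A direct computation gives
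\begin{equation}\label{normal}
E(f)=|f|_r^r\quad\text{and}\quad E'(f)=\tfrac N2F(f)\qquad\text{if $f$ is normalized.}
\end{equation}
Moreover, for every $f\in L^r$,
\begin{equation}\label{test}
\int F(f)f=|f|_r^r-|Kf|_q^q,
\end{equation}
so the nontrivial zeros of $F$ are normalized.

\begin{lemma}\label{equiv}
The map $f\mapsto(u,v):=(|f|^{r-2}f,Kf)$ is a bijection from the zeros of $F$ onto the solutions of \eqref{system}, and $\int|u|^p=|f|_r^r$. If $f$ changes sign, so do $u$ and $v$. If $f\ge0$ and $f\ne0$, then $u,v>0$.
\end{lemma}

\begin{proof}
We have $f=|u|^{p-2}u$. Thus $F(f)=0$ means that $v=K(|u|^{p-2}u)$ and $u=K(|v|^{q-2}v)$, which is \eqref{system}. The kernel of $K$ is positive, so if one of $u,v$ has constant sign, the other has the same strict sign, unless both vanish identically.
\end{proof}

For $\lambda>0$ and $\xi\in\R^N$ set
$$T_{\lambda,\xi}f(x):=\lambda^{-N/r}f\Big(\frac{x-\xi}{\lambda}\Big).$$
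These maps preserve $|f|_r$, $|Kf|_q$ and $|F(f)|_p$.

We need the following known facts in dimension three. Note that $p,q>3$ in this case.

\begin{theorem}[\cite{l,clo,wa,hv}]\label{known}
Let $N=3$ and $p\ge q$. Then \eqref{system} has a positive radial classical solution $(U,V)$, and every positive solution of \eqref{system} is obtained from it by a translation and a dilation. As $|x|\to\infty$, the function $|x|V$ has a finite positive limit. So does $|x|U$ if $q>4$, $|x|U/\log|x|$ if $q=4$, and $|x|^{q-3}U$ if $q<4$.
\end{theorem}

In this situation we write $\Phi:=U^{p-1}$ and $c_0:=|\Phi|_r^r=|V|_q^q$. Since $p\ge6$, $p=12$ if $q=4$, and $(p-1)(q-3)=2q+3$, we have
\begin{equation}\label{decay}
K\Phi=V,\qquad 0<\Phi\le C(1+|x|)^{-5},\qquad C^{-1}\le(1+|x|)V\le C.
\end{equation}

\section{Symmetric Palais-Smale sequences}\label{s:ps}

Given a closed subgroup $G$ of $O(N)$ and a continuous surjective homomorphism $\phi:G\to\{1,-1\}$, let
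$$X^\phi:=\{f\in L^r: f\circ g=\phi(g)f\ \text{ for all }g\in G\}.$$
Every nontrivial element of $X^\phi$ changes sign. If $f\in X^\phi\smallsetminus\{0\}$, then $E'(f)$ has the same symmetries as $f$, because $K$ commutes with isometries. Testing with $|E'(f)|^{p-2}E'(f)\in X^\phi$, we see that the restriction of $E'(f)$ to $X^\phi$ has norm $|E'(f)|_p$.

A \emph{Palais-Smale sequence at the level $a\in\R$} is a sequence of nontrivial functions with $E(f_n)\to a$ and $\sigma(f_n)\to0$. After normalizing it, \eqref{normal} gives $|f_n|_r^r\to a>0$ and $F(f_n)\to0$ in $L^p$.

Let $k(x):=e^{-|x|^2/4}$, $k_{\lambda,\xi}(x):=\lambda^{-N/p}k(\frac{x-\xi}\lambda)$, and
$$\|f\|_*:=\sup_{\lambda,\xi}\Big|\int f\,k_{\lambda,\xi}\Big|=\sup_{\lambda,\xi}\Big|\int (T_{\lambda,\xi}^{-1}f)\,k\Big|.$$
The first lemma is a refined Sobolev inequality as in \cite{gmo}. We prove it by Hedberg's method \cite{he}.

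\begin{lemma}\label{refined}
There is $C>0$ such that $|Kf|_q^q\le C|f|_r^r\,\|f\|_*^{q-r}$ for all $f\in L^r$. In particular, if $|f_n|_r^r\to a\in(0,\infty)$ and $F(f_n)\to0$, then $\liminf\|f_n\|_*>0$.
\end{lemma}

\begin{proof}
We have $Kf=\int_0^\infty e^{t\Delta}f\,dt$. The integrand is bounded in absolute value by the maximal function $\mathcal Mf$, and also by $t^{-N/(2r)}\|f\|_*$. As $N>2r$,
$$|Kf|\le\tau\mathcal Mf+C\tau^{1-N/(2r)}\|f\|_*\qquad\text{for every }\tau>0.$$
The choice $\tau=(\|f\|_*/\mathcal Mf)^{2r/N}$ gives $|Kf|\le C(\mathcal Mf)^{r/q}\|f\|_*^{1-r/q}$, and the maximal inequality yields the first claim. The second follows from \eqref{test}.
\end{proof}

\begin{lemma}\label{weak}
If $f_n\rightharpoonup f$ in $L^r$ and $F(f_n)\to0$, then $F(f)=0$ and, along a subsequence,
$$F(f_n-f)\to0\ \text{ in }L^p,\qquad |f_n|^r-|f_n-f|^r-|f|^r\to0\ \text{ in }L^1.$$
\end{lemma}

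\begin{proof}
Write $J_t(s):=|s|^{t-2}s$. Along a subsequence, $Kf_n\to Kf$ a.e., so $J_q(Kf_n)\rightharpoonup J_q(Kf)$ in $L^{q'}$. Along a further subsequence, $KJ_q(Kf_n)\to u:=KJ_q(Kf)$ and $F(f_n)\to0$ a.e. Hence $f_n\to J_p(u)$ a.e. It follows that $f=J_p(u)$, that is, $F(f)=0$. The convergence in $L^1$ is now the Brezis-Lieb lemma \cite{bl}.

Next, let $1<t<\infty$, and let $h_n\to h$ a.e. with $(h_n)$ bounded in $L^t$. For each $\eps>0$ we have $|J_t(a+b)-J_t(a)|\le\eps|a|^{t-1}+C_\eps|b|^{t-1}$. So
$$\big(|J_t(h_n)-J_t(h_n-h)-J_t(h)|-\eps|h_n-h|^{t-1}\big)_+\to0\quad\text{in }L^{t'}$$
by dominated convergence. As $\eps$ is arbitrary, $J_t(h_n)-J_t(h_n-h)\to J_t(h)$ in $L^{t'}$. Applying this to $f_n$ with $t=r$ and to $Kf_n$ with $t=q$, we get $F(f_n)-F(f_n-f)\to F(f)=0$.
\end{proof}

\section{Entire nodal solutions in dimension at least four}\label{s:four}

Let $N\ge4$ and write $x=(x_1,x_2,x')\in\C\times\C\times\R^{N-4}$. For $m\in\N$, the group
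$$G_m:=\{(e^{i\alpha},e^{i\beta}):e^{im(\alpha-\beta)}=\pm1\}$$
acts by $x\mapsto(e^{i\alpha}x_1,e^{i\beta}x_2,x')$. Define $\phi_m(e^{i\alpha},e^{i\beta}):=e^{im(\alpha-\beta)}$ and $X_m:=X^{\phi_m}$. In this section, $C$ does not depend on $m$.

\begin{lemma}\label{small}
For all $f\in X_m$, $\lambda>0$ and $\xi\in\R^N$,
$$\Big|\int f\,k_{\lambda,\xi}\Big|\le C|f|_r\,\min\Big\{\frac1{m^2},\frac{\lambda}{|\xi_1|+|\xi_2|}\Big\}^{1/r}.$$
\end{lemma}

\begin{proof}
Dilations preserve $X_m$, so we may take $\lambda=1$. Set
$$h(x):=\int_{G_m}\phi_m(g)\,k(gx-\xi)\,dg,$$
where $dg$ is the Haar probability measure. Then $\int fk_{1,\xi}=\int fh$ and $|h|_p\le|k|_1^{1/p}|h|_\infty^{1/r}$. So it suffices to bound $|h|_\infty$.

Fix $x$ and let $a_j(\theta):=\exp(-|e^{i\theta}x_j-\xi_j|^2/4)$. Then
$$k(gx-\xi)=a_1(\alpha)\,a_2(\beta)\,e^{-|x'-\xi'|^2/4}.$$
Each $a_j$ is smooth, takes values in $[0,1]$, and is monotone on two complementary half-circles. Its total variation is at most $2$, so its Fourier coefficients satisfy $|\hat a_j(n)|\le1/(\pi|n|)$. The character $\phi_m\,e^{i(n_1\alpha+n_2\beta)}$ has mean zero on $G_m$ unless $n_1=-n_2$ is an odd multiple of $m$. Therefore
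$$|h(x)|\le\sum_{n\text{ odd}}\frac1{\pi^2n^2m^2}=\frac1{4m^2}.$$

On the other hand, $G_m$ projects onto each of the two circles, so $|h(x)|\le\frac1{2\pi}\int_0^{2\pi}a_j$ for $j=1,2$. For a suitable $\theta_0$ we have $|e^{i\theta}x_j-\xi_j|\ge|\xi_j||\sin(\theta-\theta_0)|$. Hence $|h(x)|\le C/|\xi_j|$.
\end{proof}

\begin{theorem}\label{min}
The infimum $e_m$ of $E$ on $X_m\smallsetminus\{0\}$ is attained at a zero of $F$, and $C^{-1}m^2\le e_m\le Cm^2$.
\end{theorem}

\begin{proof}
Lemmas \ref{refined} and \ref{small} give $|Kf|_q\le Cm^{-4/N}|f|_r$ on $X_m$. This is the lower bound.

For the upper bound, fix a nontrivial $\chi\in\mathcal C_c^\infty(\R^{N-2})$ supported in the ball $B_{1/2}(0)$. Writing $x_j=\rho_je^{i\theta_j}$, set
$$\psi(x):=\cos(m(\theta_1-\theta_2))\,\chi\big(m(\rho_1-1),m(\rho_2-1),mx'\big).$$
Then $f:=-\Delta\psi\in X_m$ and $Kf=\psi$. Moreover, $|f|\le Cm^2$, the support of $f$ has measure at most $Cm^{2-N}$, and $|\psi|_q^q\ge C^{-1}m^{2-N}$. Thus $|f|_r/|Kf|_q\le Cm^{4/N}$, and $e_m\le Cm^2$.

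Ekeland's principle, applied in balls of radius $\frac12$ around minimizing functions of norm one, yields a Palais-Smale sequence $(f_n)$ in $X_m$ at the level $e_m$. We normalize it. By Lemma \ref{refined} there are $\delta>0$, $\lambda_n$ and $\xi^n$ with $|\int f_nk_{\lambda_n,\xi^n}|\ge\delta$ for large $n$. By Lemma \ref{small}, $(|\xi^n_1|+|\xi^n_2|)/\lambda_n$ is bounded.

Dilations and translations in $x'$ preserve $X_m$. So we may assume that $\lambda_n=1$ and that $(\xi^n)$ converges. Then a subsequence of $(f_n)$ converges weakly to some $f\in X_m\smallsetminus\{0\}$, and $F(f)=0$ by Lemma \ref{weak}. Finally, $e_m\le E(f)=|f|_r^r\le\lim|f_n|_r^r=e_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $N\ge4$]
By Lemma \ref{equiv}, the minimizer in Theorem \ref{min} gives a sign-changing solution $(u_m,v_m)$ of energy $e_m$. Both components are $\phi_m$-equivariant. If one of them were radial about some point, this point would be unique, hence fixed by $G_m$. That component would then be $G_m$-invariant, which is impossible.
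\end{proof}

\section{Entire nodal solutions in dimension three}\label{s:three}

Let $N=3$. If $p=q=6$, then $(u,u)$ solves \eqref{system} for any of the sign-changing solutions $u\in D^{1,2}(\R^3)$ of $-\Delta u=u^5$ found by Ding \cite{d}. So, exchanging the components if necessary, we assume that
$$p>6>q>3.$$
We shall derive a contradiction from the following hypothesis.
\begin{itemize}
\item[$\mathbf{(H)}$] The system \eqref{system} has no sign-changing solution.
\end{itemize}
By Lemma \ref{equiv} and Theorem \ref{known}, $\mathbf{(H)}$ implies that every nontrivial zero $f$ of $F$ has constant sign and satisfies $|f|_r^r=c_0$.

Write $\R^3=\C\times\R$ and $R(z,t):=(-z,t)$. We set $c:=2c_0$ and
\begin{gather*}
X:=\{f\in L^r:f\circ R=-f\},\qquad X_*:=X\smallsetminus\{0\},\\
E^a:=\{f\in X_*:E(f)\le a\},\qquad W_\ell:=E^{(\ell+\frac12)c}.
\end{gather*}
The function $\omega(z,t):=z^2/|z|^2$, defined for $z\neq0$, is $R$-invariant. Consider the moments
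$$M_j(f):=|f|_r^{-r}\int\omega^j|f|^r,\qquad f\in X_*.$$
By Newton's identities, for each $\ell\in\N$ there is a polynomial $Q_\ell$ such that
$$Q_\ell\Big(\frac1\ell\sum_{i=1}^\ell w_i,\ \frac1\ell\sum_{i=1}^\ell w_i^2,\ \dots,\ \frac1\ell\sum_{i=1}^\ell w_i^\ell\Big)=w_1\cdots w_\ell\qquad\text{for all }w_i\in\C.$$
Define $\Omega_\ell(f):=Q_\ell(M_1(f),\dots,M_\ell(f))$. Since $|M_j|\le1$ and $|M_j'(f)h|\le2r|h|_r/|f|_r$, there is $L_\ell>0$ with
\begin{equation}\label{lip}
|\Omega_\ell'(f)h|\le L_\ell\,|h|_r/|f|_r .
\end{equation}

We begin with a global compactness result in the style of Struwe \cite{st}.

\begin{theorem}\label{ps}
Assume $\mathbf{(H)}$. If $(f_n)$ is a Palais-Smale sequence in $X_*$ at the level $a$, then $a=\ell c$ for some $\ell\in\N$, and $|\Omega_\ell(f_n)|\to1$.
\end{theorem}

\begin{proof}
We claim the following. If $f_n\in X$, $|f_n|_r^r\to a>0$ and $F(f_n)\to0$, then along a subsequence there are $\tilde f_n\in X$ and $w\in\Sp^1$ such that $F(\tilde f_n)\to0$ and
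\begin{equation}\label{step}
\int\omega^j|f_n|^r=\int\omega^j|\tilde f_n|^r+c\,w^j+o(1)\qquad\text{for every }j\ge0.
\end{equation}

By Lemma \ref{refined}, there are $T_n=T_{\lambda_n,\xi_n}$, with $\xi_n=(z_n,t_n)$, such that $T_n^{-1}f_n\rightharpoonup f\ne0$ along a subsequence. Lemma \ref{weak} gives $F(f)=0$. So $f$ has constant sign and $|f|_r^r=c_0$.

If a subsequence of $(z_n/\lambda_n)$ converged, the functions $T_{\lambda_n,(0,t_n)}^{-1}f_n\in X$ would converge weakly to a translate of $f$, and $f$ would change sign. Hence $|z_n|/\lambda_n\to\infty$. We may assume that $\omega(\xi_n)\to w$.

Put $b_n:=T_nf$. By Lemma \ref{weak} and rescaling,
$$F(f_n-b_n)\to0,\qquad |f_n|^r=|f_n-b_n|^r+|b_n|^r+o(1)\ \text{ in }L^1.$$
Now let $\bar T_n:=T_{\lambda_n,R\xi_n}$. Then $\bar T_n^{-1}f_n=-(T_n^{-1}f_n)\circ R\rightharpoonup-f\circ R$, while $\bar T_n^{-1}b_n\rightharpoonup0$ because $|R\xi_n-\xi_n|/\lambda_n\to\infty$. Note also that $\bar T_n(f\circ R)=b_n\circ R$. Applying Lemma \ref{weak} to $\bar T_n^{-1}(f_n-b_n)$, we find that $\tilde f_n:=f_n-b_n+b_n\circ R\in X$ satisfies $F(\tilde f_n)\to0$ and
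$$|f_n|^r=|\tilde f_n|^r+|b_n|^r+|b_n\circ R|^r+o(1)\quad\text{in }L^1.$$
By dominated convergence,
$$\int\omega^j|b_n\circ R|^r=\int\omega^j|b_n|^r=\int\omega(\xi_n+\lambda_ny)^j|f(y)|^r\,dy\to c_0w^j.$$
This proves the claim.

Now normalize the given sequence and apply the claim repeatedly. By \eqref{step} with $j=0$, each step lowers the limit of $|f_n|_r^r$ by $c$. So this limit reaches zero after a finite number $\ell$ of steps. Then $a=\ell c$ and, along a subsequence, $M_j(f_n)\to\frac1\ell\sum_iw_i^j$ with $w_1,\dots,w_\ell\in\Sp^1$. Thus $\Omega_\ell(f_n)\to w_1\cdots w_\ell$. As this applies to every subsequence, $|\Omega_\ell(f_n)|\to1$.
\end{proof}

\begin{lemma}\label{flow}
Assume $\mathbf{(H)}$. There is a continuous semiflow $(\eta_t)_{t\ge0}$ on $X_*$, along which $E$ is nonincreasing, with the following properties.
\begin{itemize}
\item[\rm(a)] If $[a,b]\cap c\,\N=\emptyset$, then $\eta_\tau(E^b)\subset E^a$ for some $\tau$. In particular, $W_0=\emptyset$.
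\item[\rm(b)] For each $\ell\in\N$ and each small enough $\eps>0$, there is $\tau$ such that $\eta_\tau(f)\in W_{\ell-1}$ whenever $f\in E^{\ell c-\eps}$, or $f\in E^{\ell c+\eps}$ and $\Omega_\ell(f)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{normal} and $\mathbf{(H)}$, we have $\sigma>0$ on $X_*$. The usual construction with a partition of unity gives a locally Lipschitz field $Y:X_*\to X$ with $|Y(f)|_r\le|f|_r$ and $E'(f)Y(f)\ge\frac12\sigma(f)$. Let $\eta$ be the flow of $-Y$. It exists for all $t\ge0$, since $e^{-t}\le|\eta_t(f)|_r/|f|_r\le e^t$. Using \eqref{lip}, we get
$$\frac{d}{dt}E(\eta_t(f))\le-\frac12\sigma(\eta_t(f)),\qquad\Big|\frac d{dt}\Omega_\ell(\eta_t(f))\Big|\le L_\ell .$$

(a) By Theorem \ref{ps}, $\sigma$ has a positive lower bound on $\{a\le E\le b\}$. This gives the first assertion. The choice $[a,b]=[0,c/2]$ gives the second, as $E^0=\emptyset$.

(b) By Theorem \ref{ps} there is $\kappa>0$ such that $\sigma\ge\kappa$ wherever $|E-\ell c|\le c/2$ and $|\Omega_\ell|\le\frac12$. Let $t_0:=1/(2L_\ell)$ and $\eps<\min\{c/2,\kappa t_0/4\}$. Suppose that $f\in E^{\ell c+\eps}$ and $\Omega_\ell(f)=0$. Then $|\Omega_\ell(\eta_t(f))|\le\frac12$ for $t\le t_0$. If $E(\eta_{t_0}(f))$ were larger than $\ell c-\eps$, then $E$ would have decreased by at least $\kappa t_0/2>2\eps$, which is impossible. So $\eta_{t_0}(f)\in E^{\ell c-\eps}$, and we conclude with (a).
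\end{proof}

Let $\cB_\ell$ be the set of probability measures on $\Sp^1$ that are supported on at most $\ell$ points, with the weak topology. It is a compact metrizable space, and $\cB_0=\emptyset$. Define
$$D_j(\nu):=\int_{(\Sp^1)^j}\zeta_1^2\cdots\zeta_j^2\prod_{a<b}|\zeta_a-\zeta_b|^2\,d\nu(\zeta_1)\cdots d\nu(\zeta_j).$$
This continuous function vanishes on $\cB_{j-1}$. If $\nu$ has exactly $j$ atoms $\zeta_1,\dots,\zeta_j$, then $D_j(\nu)$ is a positive multiple of $\zeta_1^2\cdots\zeta_j^2$. So we obtain a map
$$D^\ell:=(D_1,\dots,D_\ell):\cB_\ell\to\C^\ell\smallsetminus\{0\}.$$

\begin{lemma}\label{degree}
For every $\ell\in\N$, the map $D^\ell$ is not null-homotopic.
\end{lemma}

\begin{proof}
For $y\in\Sp^{2\ell-1}\subset\C^\ell$ let $\iota(y):=\sum_{y_i\ne0}|y_i|^2\delta_{y_i/|y_i|}\in\cB_\ell$. The two maps
$$y\mapsto D^\ell(\iota(y))\qquad\text{and}\qquad y\mapsto(y_1^2,y_2^4,\dots,y_\ell^{2\ell})$$
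are continuous and do not vanish. In both, replacing $y$ by $\zeta y$ with $\zeta\in\Sp^1$ multiplies the $j$-th component by $\zeta^{2j}$. After division by their norms, they are therefore sections of one and the same bundle over $\C P^{\ell-1}$ with fiber $\Sp^{2\ell-1}$. The base has dimension $2\ell-2$ and the fiber is $(2\ell-2)$-connected, so any two sections are homotopic. Hence $D^\ell\circ\iota$ has the degree of the second map, which is $2^\ell\ell!\neq0$.
\end{proof}

We now define the test functions. Consider the curve
$$\Gamma(\zeta):=L\big((2+\re\zeta)\zeta,\ \operatorname{Im}\zeta\big),\qquad\zeta\in\Sp^1.$$
It satisfies $\omega(\Gamma(\zeta))=\zeta^2$. It does not meet its image under $R$: the equality $\Gamma(\zeta)=R\Gamma(\zeta')$ would force $\zeta'=-\zeta$, and then $\re\zeta=\operatorname{Im}\zeta=0$. We fix $L$ so large that $\dist(\Gamma(\Sp^1),R\Gamma(\Sp^1))\ge10$.

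Let $B_1$ be the unit ball. For $0<\mu<\frac12$, set $\varphi_\mu:=(T_{\mu,0}\Phi)\mathbf 1_{B_1}$ and
$$h_{\mu,\nu}(x):=\Big(\int_{\Sp^1}\varphi_\mu(x-\Gamma(\zeta))^r\,d\nu(\zeta)\Big)^{1/r},\qquad\gamma_\mu(\nu):=h_{\mu,\nu}-h_{\mu,\nu}\circ R\in X_*.$$
The map $(\mu,\nu)\mapsto h_{\mu,\nu}^r\in L^1$ is continuous on $(0,\frac12)\times\cB_\ell$. Hence so is $(\mu,\nu)\mapsto\gamma_\mu(\nu)\in X_*$. The next statement does not depend on $\mathbf{(H)}$, and is proved in Appendix \ref{a:test}.

\begin{proposition}\label{tests}
\begin{itemize}
\item[\rm(a)] For each $\ell\in\N$ and each small enough $\eps>0$, there is $\bar\mu>0$ such that, for all $\mu<\bar\mu$ and $\nu\in\cB_\ell$, we have $E(\gamma_\mu(\nu))\le\ell c+\eps$ and
$$E(\gamma_\mu(\nu))>\ell c-\eps\quad\Longrightarrow\quad\re\big(\Omega_\ell(\gamma_\mu(\nu))\,\overline{D_\ell(\nu)}\big)>0.$$
\item[\rm(b)] There exist $\ell\in\N$ and $\mu_*>0$ such that $\gamma_\mu(\cB_\ell)\subset W_\ell$ for all $\mu\le\mu_*$, and $\gamma_{\mu_*}(\cB_{\ell+1})\subset W_\ell$.
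\end{itemize}
\end{proposition}

The following proposition takes the place of the homological induction in \cite{bc}.

\begin{proposition}\label{induction}
Assume $\mathbf{(H)}$. For every $\ell\ge0$ there is a continuous map $\Psi_\ell:X_*\to\C^\ell$ without zeros in $W_\ell$ such that, for all small $\mu$, we have $\gamma_\mu(\cB_\ell)\subset W_\ell$ and $\Psi_\ell\circ\gamma_\mu$ is homotopic to $D^\ell$ as a map $\cB_\ell\to\C^\ell\smallsetminus\{0\}$.
\end{proposition}

\begin{proof}
For $\ell=0$ there is nothing to prove, as $W_0=\cB_0=\emptyset$. Assume that $\Psi_{\ell-1}$ has been constructed. Fix $\eps\in(0,c/2)$ small enough for Lemma \ref{flow}(b) and Proposition \ref{tests}(a), and take $\tau$ from that lemma. Define
$$\widetilde\Psi(f):=\Big(\Psi_{\ell-1}(\eta_\tau(f)),\ \big(E(f)-\ell c+\eps\big)_+\Omega_\ell(f)\Big)\in\C^{\ell-1}\times\C.$$
If $f\in E^{\ell c+\eps}$ and the second entry vanishes, then $\eta_\tau(f)\in W_{\ell-1}$, so the first entry does not vanish. Thus $\widetilde\Psi$ has no zeros in $E^{\ell c+\eps}$. By Lemma \ref{flow}(a), there is $\tau'$ with $\eta_{\tau'}(W_\ell)\subset E^{\ell c+\eps}$. We set $\Psi_\ell:=\widetilde\Psi\circ\eta_{\tau'}$.

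Let $\mu$ be small. Then $\gamma_\mu(\cB_\ell)\subset E^{\ell c+\eps}$, so the semiflow gives a homotopy without zeros from $\Psi_\ell\circ\gamma_\mu$ to $\widetilde\Psi\circ\gamma_\mu=:(a,b)$.

By Proposition \ref{tests}(a), at each point of $\cB_\ell$ either $b=0$ or $\re(b\overline{D_\ell})>0$. In particular, $b=0$ and $a\ne0$ on $\cB_{\ell-1}$. For $t\in(0,1]$, the function $(1-t)b+tD_\ell$ vanishes only on $\cB_{\ell-1}$. Hence $(a,b)$ is homotopic to $(a,D_\ell)$ through maps without zeros.

Since $\gamma_\mu(\cB_{\ell-1})\subset W_{\ell-1}$, the semiflow and the induction hypothesis give a homotopy in $\C^{\ell-1}\smallsetminus\{0\}$ from $a|_{\cB_{\ell-1}}$ to $D^{\ell-1}$. By Tietze's theorem, it extends to a homotopy $a_t:\cB_\ell\to\C^{\ell-1}$ with $a_0=a$ and $a_1=(D_1,\dots,D_{\ell-1})$. The maps $(a_t,D_\ell)$ have no zeros, because $a_t\ne0$ on $\cB_{\ell-1}$ and $D_\ell\ne0$ elsewhere. They join $(a,D_\ell)$ to $D^\ell$.
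\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $N=3$]
Assume $\mathbf{(H)}$, and take $\ell$ and $\mu_*$ from Proposition \ref{tests}(b). The maps $\Psi_\ell\circ\gamma_\mu:\cB_\ell\to\C^\ell\smallsetminus\{0\}$ with $0<\mu\le\mu_*$ are homotopic to each other. By Proposition \ref{induction}, they are homotopic to $D^\ell$. On the other hand, $(1-t)\nu+t\delta_1\in\cB_{\ell+1}$ for $\nu\in\cB_\ell$ and $t\in[0,1]$. So
$$(t,\nu)\mapsto\Psi_\ell\big(\gamma_{\mu_*}((1-t)\nu+t\delta_1)\big)$$
is a homotopy without zeros from $\Psi_\ell\circ\gamma_{\mu_*}$ to a constant. This contradicts Lemma \ref{degree}. Hence \eqref{system} has a sign-changing solution. It is nonradial by Lemma \ref{radial}.
\end{proof}

\begin{remark}\label{limit}
1) The proof does not show that the solution is odd under $R$. It may instead be the profile of a Palais-Smale sequence that concentrates away from the axis.

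2) Once a sign-changing solution exists, it creates Palais-Smale sequences at further levels, and Lemma \ref{flow} is no longer available. This is why we obtain no multiplicity for $N=3$.
\end{remark}

\appendix

\section{The energy of the test functions}\label{a:test}

Here $N=3$ and $p>6>q>3$. We use the identities $\frac3p+\frac3q=1$ and $\frac3r-\frac3q=2$. We start with a single bubble.

\begin{lemma}\label{one}
As $\mu\to0$,
$$\int_{B_1}(K\varphi_\mu)^{q-1}=o(\mu^{3/p}),\qquad\int_{B_1}(K\varphi_\mu)^q=c_0+o(\mu^{3/p}).$$
Moreover, there is $b_1>0$ such that $K\varphi_\mu\ge b_1\mu^2\varphi_\mu$ for all small $\mu$.
\end{lemma}

\begin{proof}
Let $V_\mu:=KT_{\mu,0}\Phi=\mu^{-3/q}V(\cdot/\mu)$. By \eqref{decay}, $V_\mu$ is comparable to $\mu^{3/p}/(\mu+|x|)$, and $T_{\mu,0}\Phi\le C\mu^{2+3/p}|x|^{-5}$. Hence
\begin{equation}\label{trunc}
0\le V_\mu-K\varphi_\mu\le C\mu^{2+3/p}
\end{equation}
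and
$$\int_{B_1}V_\mu^{q-1}\le C|\log\mu|\big(\mu^{3/q}+\mu^{3(q-1)/p}\big),\qquad\int_{\R^3\smallsetminus B_1}V_\mu^q\le C\mu^{3q/p}.$$
Both right-hand sides are $o(\mu^{3/p})$, because $p>q>2$. As $0\le V_\mu^q-(K\varphi_\mu)^q\le CV_\mu^{q-1}$ by \eqref{trunc}, the first two claims follow.

For small $\mu$, \eqref{trunc} also gives $K\varphi_\mu\ge\frac12V_\mu$ in $B_1$. Finally, $V\ge C^{-1}\Phi$ by \eqref{decay}, so $V_\mu\ge C^{-1}\mu^2\varphi_\mu$.
\end{proof}

Write $\nu\in\cB_\ell$ as $\nu=\frac1\ell\sum_{i=1}^\ell\alpha_i\delta_{\zeta_i}$, where $\alpha_i\ge0$, $\sum_i\alpha_i=\ell$, and the $\zeta_i$ need not be distinct. Set $\varphi_i:=\varphi_\mu(\cdot-\Gamma(\zeta_i))$ and
$$h:=\Big(\sum_i\alpha_i\varphi_i^r\Big)^{1/r},\qquad f:=h-h\circ R,\qquad s:=\int h,\qquad A:=\sum_i\alpha_i^{q/r}.$$
Thus $f=\ell^{1/r}\gamma_\mu(\nu)$. By strict convexity, $A\ge\ell$, with equality only if all $\alpha_i=1$. Since $|f|_r^r=2\ell|\varphi_\mu|_r^r\le\ell c$, we have
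\begin{equation}\label{Ebound}
E(\gamma_\mu(\nu))\le\ell c\left(\frac{\ell c}{|Kf|_q^q}\right)^{3/(2q)}.
\end{equation}
Also, $h\le\sum_i(1+\alpha_i)\varphi_i$, so
\begin{equation}\label{mass}
s\le C\ell\mu^{3/p}.
\end{equation}

Let $\cT_j:=\{x:\dist(x,\Gamma(\Sp^1))<j\}$. Then $h$ vanishes outside $\cT_1$, and $\cT_3\cap R\cT_3=\emptyset$. The distance between $\cT_2$ and $R\cT_1$ is larger than $1$, so
\begin{equation}\label{far}
Kf\ge Kh-s\qquad\text{in }\cT_2.
\end{equation}
As the kernel of $K$ is positive, Minkowski's inequality gives
\begin{equation}\label{mink}
Kh\ge\Big(\sum_i\alpha_i(K\varphi_i)^r\Big)^{1/r}.
\end{equation}

\begin{lemma}\label{lower}
There are $b_0>0$ and a function $\varrho(\mu)\ge0$ with $\varrho(\mu)\to0$ as $\mu\to0$, both independent of $\ell$ and $\nu$, such that
$$|Kf|_q^q\ge A\big(c-(1+s)\varrho(\mu)\mu^{3/p}\big)+b_0s^q.$$
\end{lemma}

\begin{proof}
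Put $y_i:=\alpha_i^{1/r}K\varphi_i$ and $y:=(\sum_iy_i^q)^{1/q}$. Since $r<q$, \eqref{mink} gives $Kh\ge y$. As $y_i\le y$, we have $(y_i-s)_+\le y_i(1-s/y)_+$. Together with \eqref{far}, this yields
$$|Kf|^q\ge(y-s)_+^q\ge\sum_i(y_i-s)_+^q\qquad\text{in }\cT_2.$$
We integrate the $i$-th term over the unit ball centered at $\Gamma(\zeta_i)$ only, and use that $(y_i-s)_+^q\ge y_i^q-qsy_i^{q-1}$. Since $\sum_i\alpha_i^{(q-1)/r}\le\ell+A\le2A$, we get
\begin{equation}\label{inner}
\int_{\cT_2}|Kf|^q\ge A\Big(\int_{B_1}(K\varphi_\mu)^q-2qs\int_{B_1}(K\varphi_\mu)^{q-1}\Big).
\end{equation}

Next, fix $\chi\in\mathcal C_c^\infty(\cT_3)$ with $\chi=1$ in $\cT_2$. Then
\begin{equation}\label{outer}
s=\int f\chi=-\int_{\cT_3\smallsetminus\cT_2}Kf\,\Delta\chi\le C\Big(\int_{\cT_3\smallsetminus\cT_2}|Kf|^q\Big)^{1/q}.
\end{equation}
The function $|Kf|$ is $R$-invariant, so $|Kf|_q^q\ge2\int_{\cT_3}|Kf|^q$. The claim follows from \eqref{inner}, \eqref{outer} and Lemma \ref{one}.
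\end{proof}

\begin{proof}[Proof of Proposition \ref{tests}]
(a) Fix $\ell$ and let $\mu\to0$. By \eqref{Ebound}, \eqref{mass} and Lemma \ref{lower},
\begin{equation}\label{fixed}
E(\gamma_\mu(\nu))\le(1+o(1))\,\ell c\,(\ell/A)^{3/(2q)}
\end{equation}
uniformly in the $\alpha_i$ and $\zeta_i$. This proves the first assertion.

The measures $\varphi_\mu^r\,dx$ converge to $c_0\delta_0$, and $\omega$ is $R$-invariant and uniformly continuous on $\cT_1$. So
$$M_j(\gamma_\mu(\nu))=\frac1\ell\sum_i\alpha_i\zeta_i^{2j}+o(1),$$
again uniformly. By the definition of $Q_\ell$, there is $\delta\in(0,1)$ such that
$$\re\big(\Omega_\ell(\gamma_\mu(\nu))\,\overline{\zeta_1^2\cdots\zeta_\ell^2}\big)>0\qquad\text{if }\mu<\delta\text{ and }\max_i|\alpha_i-1|<\delta.$$
On the set where $\max_i|\alpha_i-1|\ge\delta$, the quotient $\ell/A$ is bounded away from $1$. There, \eqref{fixed} gives $E(\gamma_\mu(\nu))\le\ell c-\eps$ if $\eps$ and $\mu$ are small. This covers every $\nu\in\cB_{\ell-1}$, because such a measure can be written with $\alpha_\ell=0$. For the remaining measures, $D_\ell(\nu)$ is a positive multiple of $\zeta_1^2\cdots\zeta_\ell^2$. The second assertion follows.

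(b) Define positive constants $s_0$, $H$ and $\Lambda$ by
$$b_0s_0^q=(q+1)c,\qquad(b_1/2)^qH^{q-r}=8,\qquad\Lambda=4H^{r-1}s_0/c_0,$$
and set $\mu_\ell:=(\Lambda/\ell)^{p/3}$. From now on, $o(1)$ refers to $\ell\to\infty$ and is uniform in $\nu\in\cB_\ell$ and $\mu\le\mu_\ell$. For these $\mu$ we have $\ell\mu^{3/p}\le\Lambda$, and $s\le C\Lambda$ by \eqref{mass}. So Lemma \ref{lower} and $A\ge\ell$ give
\begin{equation}\label{gain}
|Kf|_q^q\ge\ell c-o(1)+b_0s^q.
\end{equation}
By \eqref{Ebound}, $E(\gamma_\mu(\nu))\le\ell c+o(1)$. Hence, for large $\ell$,
\begin{equation}\label{first}
\gamma_\mu(\cB_\ell)\subset W_\ell\qquad\text{for all }\mu\le\mu_\ell.
\end{equation}

Now take $\mu=\mu_\ell$. We claim that, for large $\ell$,
\begin{equation}\label{claim}
|Kf|_q^q\ge(\ell+q)c\qquad\text{for every }\nu\in\cB_\ell.
\end{equation}
If $s\ge s_0$, this follows from \eqref{gain}. If $s<s_0$, we show that the bubbles overlap heavily. Let $Z:=\{h>H\mu^{-3/r}\}\subset\cT_1$. Then
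$$\int_{\R^3\smallsetminus Z}h^r\le H^{r-1}\mu^{-3/p}s\le\tfrac14\ell c_0.$$
As $|h|_r^r=\ell|\varphi_\mu|_r^r\ge\frac34\ell c_0$ for large $\ell$, we get $\int_Zh^r\ge\frac12\ell c_0$.

By \eqref{mink} and Lemma \ref{one}, $Kh\ge b_1\mu^2h$. In $Z$ we have $b_1\mu^2h>b_1H\mu^{-3/q}\ge2s_0$ for large $\ell$. So \eqref{far} gives $Kf\ge\frac12b_1\mu^2h$ in $Z$. Since $2q=3(q-r)/r$, we obtain
$$|Kf|_q^q\ge(b_1/2)^q\mu^{2q}\big(H\mu^{-3/r}\big)^{q-r}\int_Zh^r=8\int_Zh^r\ge2\ell c.$$
This proves \eqref{claim}.

From \eqref{Ebound} and \eqref{claim} we deduce that
$$E(\gamma_{\mu_\ell}(\nu))\le\ell c\,(1+q/\ell)^{-3/(2q)}=(\ell-\tfrac32)c+o(1).$$
Thus $\gamma_{\mu_\ell}(\cB_\ell)\subset W_{\ell-1}$ for all large $\ell$. In view of \eqref{first}, statement (b) holds for any large $\ell$ with $\mu_*:=\mu_{\ell+1}$.
\end{proof}

\section{Radial solutions do not change sign}

The second half of the next proof is the usual comparison argument for the uniqueness of the positive radial solution; cf.\ \cite{wa,hv}.

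\begin{lemma}\label{radial}
Let $N=3$. A solution of \eqref{system} with a radial component does not change sign.
\end{lemma}

\begin{proof}
Assume that $p\ge q$. By the equations, both components are radial about the same point, which we take to be the origin. Set $\Theta(\rho):=\|u\|_{L^p(B_\rho)}+\|v\|_{L^q(B_\rho)}$. In the ball $B_\rho$, each component is the potential of its source restricted to $B_\rho$, plus a harmonic function. The Hardy-Littlewood-Sobolev inequality and the mean value property give
$$\Theta(\theta\rho)\le C\theta^{3/p}\Theta(\rho)+C\Theta(\rho)^2$$
for $0<\theta\le\frac12$ and small $\rho$, because $p,q>3$. As $\Theta(\rho)\to0$, iteration yields $\Theta(\rho)=O(\rho^\beta)$ for every $\beta<3/p$.

By H\"older's inequality, $\int_{B_\rho}(|u|^{p-1}+|v|^{q-1})=O(\rho^{1+\delta})$ for some $\delta>0$. Hence $(|u|^{p-1}+|v|^{q-1})/|y|$ is integrable near the origin, and by H\"older's inequality also near infinity. Newton's formula for radial functions,
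$$Kg(x)=\frac1{4\pi}\int\frac{g(y)}{\max\{|x|,|y|\}}\,dy,$$
now shows that $u$ and $v$ are continuous and vanish at infinity.

We may assume that $u(0)\ge0$. Let $(\tilde u,\tilde v)$ be the dilation of $(U,V)$ with $\tilde u(0)=u(0)$, or the trivial solution if $u(0)=0$. Suppose that $v(0)>\tilde v(0)$. The nonlinearities are increasing, so the radial equations show that $u-\tilde u$ decreases and $v-\tilde v$ increases for all $|x|>0$. This contradicts the decay at infinity. The case $v(0)<\tilde v(0)$ is excluded in the same way. So the two solutions have the same initial data, and they coincide because the nonlinearities are locally Lipschitz.
\end{proof}

\end{document}
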